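\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\TS}{\textsc{Token Sliding}\xspace}
\newcommand{\TJ}{\textsc{Token Jumping}\xspace}
\newcommand{\PSPACE}{\textsf{PSPACE}\xspace}
\newcommand{\collapse}{\textsf{NP}\subseteq\textsf{coNP}/\textsf{poly}}

\title{A polynomial kernel for Token Sliding\\ on graphs excluding a topological minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \TS we are given two independent sets of a graph, viewed as placements of $k$ \emph{tokens}. The task is to decide whether sliding one token at a time along an edge can turn the first into the second, without two tokens ever becoming adjacent. We prove that, for every fixed $r$, an instance whose graph contains no subdivision of $K_r$ can be reduced in polynomial time to an equivalent instance of size polynomial in $k$. This covers graphs of bounded genus, graphs of bounded treewidth, and all proper minor-closed classes. The proof uses no embedding and no structure theorem. We also show that the result does not extend to classes of bounded expansion unless $\collapse$.
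\end{abstract}

\section{Introduction}

Put a \emph{token} on each vertex of an independent set of a graph. A token may \emph{slide} along an edge if the tokens again occupy an independent set afterwards. Two independent sets are \emph{TS-equivalent} if a sequence of slides turns one into the other, and \TS is the problem of deciding this. It was introduced by Hearn and Demaine~\cite{HD}, and it models agents that travel through a network while keeping their distance. If a token may instead be put down anywhere in the graph, we obtain \TJ. These are the two standard forms of \emph{independent set reconfiguration}; see the survey~\cite{survey}.

Both problems are \PSPACE-complete on planar subcubic graphs of bounded bandwidth~\cite{Zanden} and \textsf{NP}-hard at treewidth four~\cite{AHMS}, so they are usually parameterized by the number $k$ of tokens. For jumping, sparse graphs are well understood. The problem is fixed-parameter tractable on planar graphs~\cite{IKO}, and it has polynomial kernels on degenerate graphs and on $K_{t,t}$-free graphs~\cite{LMPRS,BMP}. Cranston, M\"uhlenthaler, and Peyrille~\cite{CMP} found a kernel of size $O(g^2+gk+k^2)$ for graphs of genus $g$, and Bousquet and Cranston~\cite{BC} a linear one for $K_{3,t}$-minor-free graphs.

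Sliding is harder, because an empty part of the graph is of no use to a token that cannot get there. \TS has a polynomial kernel on bipartite $C_4$-free graphs~\cite{girth} and is fixed-parameter tractable on graphs of girth five~\cite{girth5}. Bartier, Bousquet, and Mouawad~\cite{galactic} proved fixed-parameter tractability on planar graphs, graphs of bounded degree, and chordal graphs of bounded clique number, and they note that their method adapts to bounded genus. They ask about bounded treewidth and, beyond that, about minor-free graphs. Bousquet and Cranston~\cite{BC} repeat the question for treewidth and describe the existence of polynomial kernels for sliding as wide open. We obtain such kernels for all classes that exclude a topological minor.

\begin{theorem}\label{thm:main}
For every fixed $r$, \TS parameterized by the number $k$ of tokens admits a kernel of size polynomial in $k$ on graphs that exclude $K_r$ as a topological minor.
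\end{theorem}

The graph of the kernel is planar and subcubic and has bounded bandwidth. It is not a subgraph of the input. The degree of the polynomial depends on $r$, and we make no attempt to keep it small.

The algorithm has two steps. We let a token cross a whole unobstructed path in one \emph{move}, and we distinguish the vertices on which tokens rest between moves from those that they only pass through. The first step finds a set $W$ of $k^{O(1)}$ vertices outside of which no token ever needs to rest (Theorem~\ref{thm:rest}). The second step replaces the graph by a table of size $|W|^{O(1)}$ that determines which moves are possible (Lemma~\ref{lem:table}).

For the first step we take a large set $Y$ of vertices whose neighborhoods pairwise intersect in the same set $S$. While $S$ is empty, tokens that would visit one vertex $v\in Y$ could wait on the other vertices of $Y$ instead. The difficulty is to bring them there and back, since the remaining tokens can obstruct the way in exponentially many patterns. We prepare a bounded number of families of disjoint connected sets around $Y$ (Lemma~\ref{lem:collection}). Whatever the pattern is, one of these families provides either a passage through a vertex of $S$ (Lemma~\ref{lem:portal}) or a large region that can be cleared (Lemma~\ref{lem:noportal}).

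Several ingredients have predecessors. Sunflowers of neighborhoods were applied to \TJ by Lokshtanov et al.~\cite{LMPRS}, and moves along free paths are familiar from~\cite{CDP}. Our absorbers are modeled on the black holes of Bartier, Bousquet, and Mouawad, and Lemma~\ref{lem:absorb} is a relative of their absorption rule~\cite{galactic}. Unlike a black hole, an absorber works only while $S$ is empty, and it may be obstructed at first. To clear it we consider the first moment at which an obstruction is lifted, as in the unlocking argument of~\cite{BC}.

Theorem~\ref{thm:main} has the following consequence. For dominating sets, by contrast, sliding is \textsf{XL}-complete already at bounded treewidth~\cite{tape}.

\begin{corollary}\label{cor:minor}
On every proper minor-closed class, and in particular on graphs of bounded genus or bounded treewidth, \TS admits a polynomial kernel and can be solved in time $2^{O(k\log k)}+|V(G)|^{O(1)}$.
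\end{corollary}

The next level in the usual hierarchy of sparse classes is bounded expansion. There \TJ still has polynomial kernels, but \TS does not. The same boundary is known for \textsc{Connected Dominating Set}~\cite{FLST,Drange}.

\begin{theorem}\label{thm:lower}
There is a class of bounded expansion on which \TS parameterized by $k$ has no polynomial kernel, unless $\collapse$.
\end{theorem}

\section{Preliminaries}

We consider finite simple graphs $G=(V,E(G))$. For $L\subseteq V$, let $N(L)$ be the set of vertices outside $L$ that have a neighbor in $L$, and let $N[L]=L\cup N(L)$. We write $L+x$ and $L-x$ for $L\cup\{x\}$ and $L\setminus\{x\}$, and we identify components and walks with their vertex sets. A vertex \emph{touches} $L$ if it lies in $N[L]$, and a set touches $L$ if one of its vertices does. Touching is a symmetric relation between sets. A \emph{sunflower} with \emph{core} $S$ is a set $Y\subseteq V\setminus S$ such that $N[w]\cap N[w']=S$ for all distinct $w,w'\in Y$. Thus each vertex of $S$ is adjacent to all of $Y$, and any other vertex touches at most one vertex of $Y$.

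An instance of \TS is a triple $(G,I,J)$, where $I$ and $J$ are independent sets of size $k$. Let $A$ be independent and $u\in A$. If $A-u$ does not touch some walk from $u$ to $u'$, then the token on $u$ can slide along this walk. We call this a \emph{move} from $A$ to $A-u+u'$. For $W\subseteq V$, a \emph{$W$-sequence} is a sequence of independent subsets of $W$ in which consecutive sets are equal or differ by a move. Tokens \emph{rest} on the vertices of these sets, but their walks may leave $W$. The \emph{route} of a token consists of its resting vertices and its walks. A sequence remains valid if we reverse it or delete some tokens.

We call $W$ \emph{sufficient} if $I\cup J\subseteq W$ and, provided that $I$ and $J$ are TS-equivalent, some $W$-sequence leads from $I$ to $J$. The set $V$ is sufficient, and so is any superset of a sufficient set.

A \emph{polynomial kernel} is a polynomial-time algorithm that maps each instance to an equivalent instance of size polynomial in $k$. We use three published results.
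\begin{itemize}
\item For each $r$ there is a $c$ such that every graph $H$ with no subdivision of $K_r$ has at most $c|V(H)|$ edges~\cite{Mader}.
\item \TS is \PSPACE-complete on planar graphs of maximum degree three and bounded bandwidth~\cite{Zanden}.
\item Unless $\collapse$, no polynomial-time algorithm maps each CNF formula in $n$ variables to an equivalent instance, of any fixed problem, of size $n^{O(1)}$~\cite{FS}.
\end{itemize}
We also use that a digraph of maximum out-degree $\Delta$ has an independent set containing a $1/(2\Delta+1)$ fraction of its vertices, which can be found greedily.

\section{A kernel for \TS on graphs excluding a topological minor}

In this section $(G,I,J)$ is an instance in which $G$ contains no subdivision of $K_r$, where $r\ge3$. Hidden constants and degrees of polynomials depend only on $r$. Put
\[
 d=\binom r2+r \qquad\text{and}\qquad q=(8d+1)(k+1)+2kd+1.
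\]
Most of the section is spent on the following statement.

\begin{theorem}\label{thm:rest}
A sufficient set of size $k^{O(1)}$ can be computed in polynomial time.
\end{theorem}

Apart from the bound on the number of edges, the excluded subdivision enters only through the next lemma.

\begin{lemma}\label{lem:common}
Fewer than $r$ vertices touch all members of a family of $d$ pairwise disjoint connected sets.
\end{lemma}

\begin{proof}
Suppose that $r$ vertices do. At least $\binom r2$ of the sets contain none of them. Joining each pair of the $r$ vertices through its own set gives a subdivision of $K_r$.
\end{proof}

\paragraph{Systems.}
Let $Y\subseteq V$ with $|Y|>d$. A \emph{system} on $Y$ with \emph{core} $C$ is a family $(K_w)_{w\in Y}$ of pairwise disjoint connected subsets of $V\setminus C$, called \emph{lanes}, such that
\begin{itemize}
\item $w\in K_w$ for each $w\in Y$,
\item each vertex of $C$ touches every lane, and
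\item each other vertex touches at most $d$ lanes.
\end{itemize}
Lemma~\ref{lem:common} gives $|C|<r$. Restricting a system to more than $d$ of its indices preserves the core. A set of at most $k$ tokens that avoids the core touches at most $kd$ lanes.

The next five lemmas have a common form. We are given an integer $m>rd$ and an input that is \emph{large}, meaning that it has at least $p(m+k)$ members for a suitable polynomial $p$. An output with $m$ members is then computed in polynomial time. Any bounded number of such steps can be composed, since the required size remains polynomial.

\begin{lemma}\label{lem:extract}
A large family of pairwise disjoint connected sets $K_w$ with $w\in K_w$ contains a system with $m$ lanes.
\end{lemma}

\begin{proof}
Let $\varepsilon=1/(2rm^d)$ and start with at least $2(m+r)\varepsilon^{-r}$ sets. Let $C$ be the set of vertices that touch all of them. While some vertex outside $C$ touches at least an $\varepsilon$ fraction of the sets, keep only those sets and update $C$. By Lemma~\ref{lem:common} this happens fewer than $r$ times, so at least $2(m+r)$ sets remain.

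Now choose $m$ sets one by one. Skip the fewer than $r$ sets that meet $C$. Also skip every set touched by a vertex outside $C$ that already touches $d$ chosen sets. By Lemma~\ref{lem:common} there are fewer than $rm^d$ such vertices, and together they touch less than half of the family. Hence a choice is always available.
\end{proof}

The following lemma is a special case of polynomial quasi-wideness~\cite{KRS}. We include its short proof.

\begin{lemma}\label{lem:sunflower}
A large set of vertices contains a sunflower of size $m$ whose core has fewer than $r$ vertices.
\end{lemma}

\begin{proof}
As $G$ has bounded degeneracy, we may pass to an independent subset. By Lemma~\ref{lem:extract} we may pass further to a set $Y$ whose singletons form a system, say with core $S$. Define a graph $H$ on $Y$ by joining two vertices if they have a common neighbor outside $S$, and assign one such neighbor to each edge. A vertex is assigned to at most $\binom d2$ edges. In any subgraph of $H$ we can therefore keep a $1/\binom d2$ fraction of the edges so that the assigned vertices are distinct. The resulting graph has a subdivision in $G$, so it contains no subdivision of $K_r$. It follows that $H$ has bounded degeneracy and hence a large independent set. This set is a sunflower with core $S$.
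\end{proof}

Consider a system $(K_w)$ with core $C$ on a subset of $Y$. It is \emph{open} for $Y$ if every lane contains at least $q$ vertices of $Y$. It is \emph{closed} if there is a set $E\subseteq V\setminus C$ with $|E|<r$ such that, for all $w$, every vertex of $N(K_w)\setminus C$ has a neighbor in $E$.

\begin{lemma}\label{lem:dichotomy}
From a large system on $Y$ we can compute a system on $m$ vertices of $Y$ that has the same core and is open for $Y$ or closed.
\end{lemma}

\begin{proof}
Let $C$ be the given core. We maintain a set $E$ disjoint from $C$ and a system $(B_w\cup X_w)$ with core $C\cup E$, subject to the following conditions. The set $B_w$ is connected and contains $w$. It is touched by every vertex of $C$ and by no vertex of $E$. Finally, $X_w\subseteq N(B_w)\cap N(E)$. Initially the $B_w$ are the given lanes, and $E$ and the $X_w$ are empty. Each round below either finishes or enlarges $E$, so there are at most $r$ rounds.

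Let $G'=G-C-N[E]$. This graph contains each $B_w$ and is disjoint from each $X_w$. Let $\mu$ be the number of indices needed for the rest of the proof. We first find, for $\mu$ indices $w$, pairwise disjoint connected sets $K_w\supseteq B_w$ in $G'$ such that one of the following holds.
\begin{enumerate}
\item[(1)] Each $K_w$ is a component of $G'$.
\item[(2)] Each $K_w$ contains at least $q$ vertices of $Y$.
\item[(3)] Some vertex of $G'$ touches every $K_w$.
\end{enumerate}
If $\mu$ of the sets $B_w$ lie in different components of $G'$, we have (1). Otherwise we may assume that one component contains $\mu(q\mu+1)$ of them. Take a rooted spanning tree of this component that includes a spanning tree of each of these sets. Let $z$ be a lowest vertex whose subtree entirely contains at least $q$ of the sets $B_w$. If it contains more than $q\mu$, then at least $\mu$ of the subtrees rooted at children of $z$ contain one, and we have (3). If not, cut off the subtree of $z$ and repeat. A cut removes at most $q\mu$ of the sets and splits at most one more. So either (3) occurs, or we cut $\mu$ times and obtain (2).

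By Lemma~\ref{lem:extract} we may assume that $(K_w)$ is a system. Its core is a disjoint union $C\cup D$, and $D\cap E=\emptyset$ because $E$ does not touch $G'$. If $D=\emptyset$, then (3) is impossible. The system is then closed in case (1) and open in case (2), and we are done.

Suppose that $D\ne\emptyset$. Discard the at most $rd$ indices for which $D$ touches $B_w\cup X_w$. Let $B'_w$ be the component of $G[K_w]-N(D)$ that contains $B_w$. Since $K_w$ is connected and meets $N(D)$, some $x_w\in K_w\cap N(D)$ has a neighbor in $B'_w$. Keep a constant fraction of the indices so that $E'=N(x_w)\cap D$ does not depend on $w$.

The sets $B'_w\cup(X_w+x_w)$ are connected and pairwise disjoint. Each vertex of $C\cup E\cup E'$ touches all of them, the vertices of $D\setminus E'$ touch none, and any other vertex touches at most $2d$. Lemma~\ref{lem:extract} therefore extracts from them a system with core $C\cup E\cup E'$. We start the next round with $B'_w$, $X_w+x_w$, and $E\cup E'$.
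\end{proof}

Fix a set $W\subseteq V$. Let $(K_w)$ be a system with core $C$, and let $x\in N[K_w]\setminus C$ for some $w$. An \emph{extension by $x$} is a system $(K_z+x_z)$ on the same index set, with $x_z\in N[K_z]\setminus C$, such that
\begin{enumerate}
\item[(E1)] its core $C'$ satisfies $C\subseteq C'\subseteq C\cup N(x)$, and
\item[(E2)] for all $z$ we have $N(x_z)\cap C=N(x)\cap C$, and $x_z\in W$ if and only if $x\in W$, and $x_z\in K_z$ if and only if $x\in K_w$.
\end{enumerate}

\begin{lemma}\label{lem:extension}
A large system $(K_w)$ with core $C$ can be restricted to $m$ indices so that a list of $O(1)$ systems, which we compute, contains an extension by $x$ for every $w$ and every $x\in N[K_w]\setminus C$.
\end{lemma}

\begin{proof}
We maintain sets $X_w\subseteq N[K_w]\setminus C$ of bounded size such that $(K_w\cup X_w)$ is a system. Let $H\supseteq C$ be its core. Initially the $X_w$ are empty.

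In one round, first discard the at most $rd$ indices for which $H\setminus C$ touches $K_w$. The \emph{type} of $x\in N[K_w]\setminus C$ records $N(x)\cap H$, whether $x\in W$, and whether $x\in K_w$. There are $O(1)$ types, so we may assume that the same types occur for all $w$. Add one vertex of each occurring type to $X_w$.

Draw an arc from $w$ to $z\ne w$ if $X_w$ touches $K_z$. Out-degrees are at most $d|X_w|=O(1)$, so we may pass to an independent set of indices. The sets $K_w\cup X_w$ are then pairwise disjoint, and we apply Lemma~\ref{lem:extract} to them. If the new core is larger than $H$, we start another round. This happens fewer than $r$ times.

Otherwise the core is still $H$. Given $x$, let $x_z\in X_z$ be the chosen vertex of the same type. A vertex outside $H$ touches at most $d$ of the sets $K_z+x_z$. A vertex of $H\setminus C$ touches all of them if it is adjacent to $x$, and none otherwise. So they form a system with core $C\cup(N(x)\cap H)$, and this is an extension by $x$.
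\end{proof}

\begin{lemma}\label{lem:collection}
Given a large sunflower $Y$ with core $S$, we can compute $Y'\subseteq Y$ with $|Y'|=m$ and a collection $\mathcal S$ of $O(1)$ systems on $Y'$, one of which has core $S$, such that each system $(K_w)\in\mathcal S$, with core $C$, has the following properties.
\begin{enumerate}
\item[(a)] It has an extension by $x$ for every $w$ and every $x\in N[K_w]\setminus C$.
\item[(b)] Either it is open for $Y$, or for every $w$ and every $x\in N(K_w)\setminus C$ the core of the extension in (a) strictly contains $C$ and is the core of a system in $\mathcal S$.
\item[(c)] No vertex of $(I\cup J)\setminus C$ touches a lane.
\end{enumerate}
\end{lemma}

\begin{proof}
We show by induction on $r-|C|$ that a large system with core $C$ on a subset of $Y$ yields a collection that satisfies (a) and (b) and contains a system with core $C$. Apply Lemma~\ref{lem:dichotomy} and then Lemma~\ref{lem:extension}, and put the resulting system $(K_w)$ in the collection. If it is open, we are done.

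Suppose that it is closed, with set $E$, and consider an extension $(K_z+x_z)$ by a vertex $x\in N(K_w)\setminus C$. By (E2) each $x_z$ lies in $N(K_z)\setminus C$ and so has a neighbor in $E$. There are more than $rd$ indices, so some vertex of $E$ touches more than $d$ lanes of the extension. Hence its core strictly contains $C$. Apply the induction hypothesis to these $O(1)$ extensions in turn, each time restricting all systems to the index set that is returned. Restriction preserves (a) and (b), so the induction is complete.

We start from the singletons of $Y$, which form a system with core $S$. At the end we obtain (c) by discarding at most $2kd$ indices for each system.
\end{proof}

Every system on a subset of $Y$ has $S$ in its core, so its lanes avoid $S$.

\paragraph{The vertex to be removed.}
From here until Lemma~\ref{lem:key}, let $W$ be sufficient and let $Y_0\subseteq W\setminus(I\cup J)$ be a sunflower with core $S\subseteq W$. We assume that $|Y_0|\ge p_0(k)$, where the polynomial $p_0$ allows us to apply Lemma~\ref{lem:collection} twice as follows. Applied to $Y_0$, it returns $Y_1$ and $\mathcal S_1$. Applied to $Y_1$, it returns $Y_2$ and $\mathcal S_2$, with $|Y_2|\ge q+kd$. Choose any $v\in Y_2$ and put
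\[
 W^-=W-v.
\]
Our goal is to prove that $W^-$ is sufficient. The algorithm only computes $v$. The remaining constructions serve to prove that this choice is correct.

\paragraph{Absorbers.}
We first describe how tokens can be parked on $Y_0-v$.

\begin{lemma}\label{lem:shuffle}
Let $Z\subseteq V\setminus S$ be connected and let $\emptyset\ne Q\subseteq(Z\cap Y_0)-v$.
\begin{enumerate}
\item[(a)] Any two subsets of $Q$ of equal size are joined by a $W^-$-sequence whose walks lie in $Z$.
\item[(b)] If $x\notin S$ touches $Z$, then some walk from $x$ to a vertex $w\in Q$ has all its other vertices in $Z$ and does not touch $Q-w$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex outside $S$ touches at most one vertex of $Q$. For (b), walk from $x$ through $Z$ towards $Q$, stop at the first vertex that touches some $w\in Q$, and go on to $w$.

For (a), join $w,w'\in Q$ in an auxiliary graph if some walk in $Z$ between them touches no other vertex of $Q$. Along any path in $Z$, consecutively touched vertices of $Q$ are equal or joined. Hence the auxiliary graph is connected. A token on $Q$ can move along any auxiliary edge to an empty vertex. In a connected graph such steps join any two placements of the same number of indistinguishable tokens.
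\end{proof}

Let $Z\subseteq V$ be connected and let $Q\subseteq(Z\cap Y_0)-v$ with $|Q|>k$. A set is \emph{stored} if it can be reached from a subset of $Q$ by a $W^-$-sequence whose walks lie in $Z$. We call $(Z,Q)$ an \emph{absorber} if the following hold.
\begin{enumerate}
\item[(A1)] Any two subsets of $Q$ of equal size at most $k$ are joined by such a sequence.
\item[(A2)] For every $x\in N(Z)\setminus S$ and every $j<k$, there are a stored set $M$ of size $j$ and a walk from $x$ to a vertex $w$ such that $M$ does not touch the walk, all vertices of the walk other than $x$ lie in $Z$, and $M+w$ is stored.
\end{enumerate}
By Lemma~\ref{lem:shuffle}, $(Z,Q)$ is an absorber whenever $Z$ avoids $S$.

If $(Z,Q)$ is an absorber and $x\in N(Z)\setminus S$, then $(Z+x,Q)$ is an absorber too. Indeed, a vertex of $N(Z+x)$ that is not in $N(Z)$ is adjacent to $x$ and touches no subset of $Z$, so we can prepend it to the walk for $x$.

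The next lemma says that an absorber, once it is free of other tokens, can grow through all vertices that are at some time touched by at most one token.

\begin{lemma}\label{lem:absorb}
Let $B_1,\dots,B_n$ be a $W$-sequence whose routes avoid $S$. Let $(Z,Q)$ be an absorber that is not touched by some $B_t$, and let $M$ be a stored set with $|M|+|B_t|\le k$. Assume that $v$ touches $Z$ or that no $B_i$ contains $v$. Let $Z'\supseteq Z$ be a connected set such that each vertex of $Z'\setminus Z$ lies outside $S$ and is touched by at most one token of some $B_i$.

Then $(Z',Q)$ is an absorber, and a $W^-$-sequence leads from $B_t\cup M$ to $B'\cup M'$, where $M'$ is stored in $(Z',Q)$ and $B'\subseteq B_1$ consists of the tokens whose routes do not touch $Z'$. The sequence uses only $Z'$ and the given routes.
\end{lemma}

\begin{proof}
Call the tokens of the given sequence \emph{active} until they are stored. We maintain that no active token touches $Z$. The stored tokens can then be rearranged freely by (A1), and no active token rests on $v$.

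A \emph{sweep} replays the moves of the active tokens forwards to index $n$ and then backwards to index $1$, with the following exception. Suppose that the walk of the next move touches $Z$, and let $x\in N(Z)\setminus S$ be its first vertex that does. Before starting the move, arrange the stored tokens as (A2) prescribes for $x$. Then let the moving token follow its walk up to $x$ and continue along the walk of (A2). This is a single valid move, and it stores the token. After a sweep, the route of no active token touches $Z$.

Perform a sweep. If $Z\ne Z'$, choose $x\in Z'\cap N(Z)$ and replay the active tokens to an index at which at most one of them touches $x$. If there is such a token, it rests on a neighbor of $x$. Store it through $x$, using (A2). Now no active token touches $Z+x$, so we can replace $Z$ by $Z+x$ and sweep again. We repeat this until $Z=Z'$. A token is stored in this process exactly if its route touches $Z'$.
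\end{proof}

\paragraph{Stretches.}
Suppose that $I$ and $J$ are TS-equivalent, and take a $W$-sequence from $I$ to $J$. As $S\subseteq W$, we may split its moves so that each follows a path with no inner vertex in $S$. An independent set that meets $S$ does not contain $v$.

Consider a maximal run $A_1,\dots,A_n$ of consecutive sets that avoid $S$, and suppose that one of them contains $v$. If $A_1$ is the first set of the whole sequence, put $A_0=T=I$. Otherwise let $A_0$ be the set before $A_1$. Then $A_0=T+s$ with $s\in S$ and $T\subseteq A_1$, and we call the token that moves away from $s$ the \emph{entering} token. Define $A_{n+1}$, $T'$, $s'$, and the \emph{leaving} token in the same way at the other end. We call $A_0,\dots,A_{n+1}$ a \emph{stretch}. It is \emph{avoidable} if a $W^-$-sequence leads from $A_0$ to $A_{n+1}$. It suffices to show that every stretch is avoidable, so we fix one.

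A vertex outside $S$ is \emph{loose} if at most one token of $A_i$ touches it, for some $i$ with $1\le i\le n$. Let $F$ be the subgraph induced by the loose vertices. Since $|A_1\setminus T|\le1$, every vertex outside $S$ that $T$ does not touch is loose, and likewise for $T'$. A walk of a move is touched only by the moving token. Hence the part of a token's route outside $S$ lies in a single component of $F$, to which we say that the token \emph{belongs}. While it is outside $S$, a token touches no other component of $F$.

We now choose an \emph{anchor} $w_0\in Y_2$. If at least two tokens belong to the component of $v$, put $w_0=v$. Otherwise exactly one token $y$ belongs to it, and there are two cases.

Suppose that $y$ is not both entering and leaving. We replace all its moves by one move along its route. This move is made first if $y$ is entering, last if $y$ is leaving, and at $A_1$ otherwise. No token rests on $v$ any more, so the stretch is avoidable.

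Suppose that $y$ is both entering and leaving. Delete $y$ from $A_1,\dots,A_n$ and recompute $F$. Now $A_1=T$ and $A_n=T'$, and no $A_i$ contains $v$. Choose $w_0\in Y_2-v$ not touched by $T$. If no token belongs to the component of $w_0$, then $y$ can go from $s$ to $w_0$, wait there, and finally go to $s'$, so the stretch is avoidable. Otherwise we declare that $y$ also belongs to this component. In what follows, this deleted token will go directly from $s$ into an absorber, so it needs no route.

Let $F_0$ be the component of $F$ that contains $w_0$. In all the cases that remain,
\begin{equation}\label{eq:anchor}
 F_0\text{ meets both $T$ and $T'$, and either $w_0=v$ or no $A_i$ contains $v$.}
\end{equation}

Let $U$ be a union of components of $F$ that includes $F_0$. A \emph{target} for $U$ is a subset $M$ of $(U\cap Y_0)-v$ whose size is the number of tokens that belong to $U$. We say that $A_0$ \emph{reaches} $(U,M)$ if a $W^-$-sequence leads from $A_0$ to $(A_1\setminus U)\cup M$. Similarly, $A_{n+1}$ reaches $(U,M)$ if one leads from $A_{n+1}$ to $(A_n\setminus U)\cup M$.

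If both ends reach the same pair $(U,M)$, then the stretch is avoidable. Indeed, the tokens outside $U$ can perform their original moves between $A_1$ and $A_n$. They never touch $M$, and by \eqref{eq:anchor} they never rest on $v$. We state the next two lemmas for $A_0$. By reversing the stretch, they also hold for $A_{n+1}$.

\paragraph{Portals.}
Let $\ell\in\{1,2\}$. We say that $A_0$ has a \emph{portal} on $Y_\ell$ if there is an entering token and there are a system $(L_w)_{w\in Y_\ell}$ whose core avoids $T$ and vertices $u_w\in L_w\cap W$ not adjacent to $s$. A set $Q\subseteq Y_\ell-v$ of size $k+1$ is \emph{suitable} for the portal if, for each $w\in Q$, the lane $L_w$ is touched neither by $T$ nor by $\{z,u_z\}$ for any $z\in Q-w$.

Given portals on $Y_\ell$ at one or both ends of the stretch, any $q$ vertices of $Y_\ell$ include a set that is suitable for each of them. To see this, discard $v$ and the at most $2kd$ indices whose lane in one of the portals is touched by the corresponding set $T$ or $T'$. Draw an arc from $z$ to $w\ne z$ if $\{z,u_z\}$ touches $L_w$ in one of the portals. Out-degrees are at most $4d$, and $(8d+1)(k+1)$ indices remain, so $k+1$ of them are independent.

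\begin{lemma}\label{lem:portal}
Let $Q$ be suitable for a portal of $A_0$, and let $U$ be the union of $F_0$ and the components of $F$ that meet $Q$. Then $A_0$ reaches $(U,M)$ for every target $M\subseteq Q$.
\end{lemma}

\begin{proof}
Let $Z=\{s\}\cup\bigcup_{w\in Q}L_w$. The set $T$ does not touch $Z$. In particular, these lanes are loose and lie in $U$. They do not contain $v$, which lies in its own lane, so $u_w\in W^-$ for $w\in Q$.

We check that $(Z,Q)$ is an absorber. Place at most one token in each lane $L_w$, either on $w$ or on $u_w$. Since $Q$ is suitable, each token can switch between these two positions. When all the others are on vertices $u_z$, a token can pass through $s$ to any empty lane. This gives (A1). For (A2), let $x\in N(Z)\setminus S$. If $x$ touches a lane $L_w$, store $j$ tokens on vertices of $Q-w$ that $x$ does not touch, and walk from $x$ through $L_w$ to $w$. At least $k-1$ such vertices exist. If $x$ touches no lane, then it is adjacent to $s$. Store $j$ tokens on vertices $u_z$, and walk from $x$ through $s$ to a vertex $w\in Q$ whose lane is empty.

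Move the entering token from $s$ to a vertex of $Q$. Apply Lemma~\ref{lem:absorb} to the tokens of $T\cap U$, with $t=1$ and $Z'=Z\cup U$. This is allowed because $v$ is adjacent to $s$, and because $Z'$ is connected: each component in $U$ contains a neighbor of $s$. The tokens of $T\setminus U$ stay where they are and do not touch $Z'$. Now all other tokens are stored. If the entering token belongs to $U$, we move them to $M$ and are done.

Otherwise we have stored one token too many. Move the stored tokens to $M+z$ for some $z\in Q\setminus M$, and then move the token on each $w\in M$ to $u_w$. The token on $z$ can now go to $s$ and perform the original move of the entering token, since the rest of that path lies in a component outside $U$. Finally, return each token from $u_w$ to $w$.
\end{proof}

\begin{lemma}\label{lem:noportal}
Let $\ell\in\{1,2\}$. If $A_0$ has no portal on $Y_\ell$, then $|F_0\cap Y_{\ell-1}|\ge q$, and $A_0$ reaches $(F_0,M)$ for every target $M$.
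\end{lemma}

\begin{proof}
Among the systems in $\mathcal S_\ell$ whose core avoids $T$, choose one, $(K_w)$, whose core $C$ is inclusion-maximal. There is such a system because $S\cap T=\emptyset$.

We claim that $T$ does not touch $K_{w_0}$. Suppose that $u\in T$ does. By Lemma~\ref{lem:collection}(c) we have $T\ne I$, so there is an entering token, and $u$ is not adjacent to $s$. Consider the extension $(K_w+u_w)$ by $u$. By (E1) its core lies in $C\cup N(u)$ and thus avoids $T$. By (E2) each $u_w$ lies in $W$ and is not adjacent to $s\in C$. This is a portal, a contradiction.

If there is an entering token that does not belong to $F_0$, let it make its original first move. From then on, the tokens that do not belong to $F_0$ stay where they are, and they do not touch $F_0$. It is enough to bring all other tokens onto $(F_0\cap Y_0)-v$, since Lemma~\ref{lem:shuffle}(a) then moves them to any target.

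\medskip\noindent
\emph{Case 1: some connected set $Z\subseteq V\setminus S$ that $T$ does not touch contains $w_0$ and at least $q$ vertices of $Y_{\ell-1}$.}
Then $Z\subseteq F_0$, and $(Z,Q)$ is an absorber for $Q=(Z\cap Y_0)-v$. If a token is still on $s$, move it to $Q$. By \eqref{eq:anchor}, Lemma~\ref{lem:absorb} applies to the tokens of $T\cap F_0$ with $t=1$ and $Z'=F_0$. It stores all of them, as required.

\medskip\noindent
\emph{Case 2: there is no such set.}
Let $Y^*$ be the set of $w\in Y_\ell$ for which $T$ does not touch $K_w$. Then $w_0\in Y^*$ and $|Y^*|\ge|Y_\ell|-kd\ge q$. Write $\partial K_w=N(K_w)\setminus S$, and note that $C\setminus S\subseteq\partial K_w$ for all $w$.

Every vertex $x\in\partial K_w$ is touched by $T$. If $x\in C$, this holds because otherwise $x$ and the lanes indexed by $Y^*$ would form a set as in Case~1. Suppose that $x\notin C$. The system is not open, since otherwise $K_{w_0}$ would be a set as in Case~1. By Lemma~\ref{lem:collection}(b) and the maximality of $C$,
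\begin{equation}\label{eq:blocked}
 \text{the core of the extension by $x$ meets $T$.}
\end{equation}
By (E1), it meets $T$ in a neighbor of $x$.

The component $F_0$ contains $K_{w_0}$ and, by \eqref{eq:anchor}, a vertex of $T$. Hence it meets $\partial K_{w_0}$. We may therefore define two indices $1\le i_1\le i_2$ as follows.
\begin{itemize}
\item $i_1$ is least such that at most one token of $A_{i_1}$ touches some vertex $x_1\in\bigcup_{w\in Y^*}\partial K_w$.
\item $i_2$ is least such that at most one token of $A_{i_2}$ touches some vertex $x_2\in\partial K_{w_0}$.
\end{itemize}
The path of the entering move avoids every $\partial K_w$, because $T$ touches all vertices of these sets. The path of a move that starts from $A_i$ is touched by only one token of $A_i$. The minimality of $i_1$ and $i_2$ thus has the following consequences.
\begin{enumerate}
\item[(i)] Up to $A_{i_1}$, no token of $T$ touches a lane $K_w$ with $w\in Y^*$.
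\item[(ii)] Up to $A_{i_2}$, no token of $T$ touches $K_{w_0}$, and $A_i\cap C=\emptyset$ for $1\le i\le i_2$.
\end{enumerate}

For $a\in\{1,2\}$ we now find an index $j_a\le i_a$ and a connected set $Z_a\subseteq V\setminus S$ such that $x_a$ touches $Z_a$, all but at most $kd$ of the lanes $K_w$ lie in $Z_a$, and at most one token of $A_{j_a}$ touches $Z_a$.

If $x_a\in C$, put $j_a=i_a$, and let $Z_a$ consist of $x_a$ and the lanes that $A_{i_a}$ does not touch. By (ii), at most $kd$ lanes are omitted.

If $x_a\notin C$, let $(L_w)$ be the extension by $x_a$ and let $C'$ be its core. We have $|A_1\cap C'|\ge1$ by \eqref{eq:blocked}. We have $|A_{i_a}\cap C'|\le1$ by (ii), (E1), and the choice of $x_a$. One move changes this number by at most one, so $A_{j_a}\cap C'=\{h\}$ for some $j_a\le i_a$ and some vertex $h$. By (ii) and (E1), $h$ lies outside $C$ and is adjacent to $x_a$. Let $Z_a$ consist of $h$ and the lanes $L_w$ that $A_{j_a}-h$ does not touch. At most $kd$ lanes are omitted, and only the token on $h$ touches $Z_a$.

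Since $|Y_\ell|>2kd$, the sets $Z_1$ and $Z_2$ share a lane. Hence
\[
 Z^*=Z_1\cup Z_2\cup\{x_2\}\cup K_{w_0}
\]
is connected. Each of its vertices is touched by at most one token of some $A_i$ with $1\le i\le i_2$. In particular $Z^*\subseteq F_0$, which gives $|F_0\cap Y_{\ell-1}|\ge|Y_\ell|-kd\ge q$. Let $Q$ be the set of $w\in Y^*-v$ with $K_w\subseteq Z_1$. Then $|Q|\ge|Y_\ell|-2kd-1>k$, so $(Z_1,Q)$ is an absorber.

It remains to clear this absorber. If a token of $T\cap F_0$ touches $Z_1$ in $A_{j_1}$, Lemma~\ref{lem:shuffle}(b) gives a walk from its position through $Z_1$ to some $w^*\in Q$ that does not touch $Q-w^*$. If there is no such token, choose $w^*\in Q$ arbitrarily. Now proceed as follows. If a token is still on $s$, move it to a vertex of $Q-w^*$. Replay the tokens of $T\cap F_0$ up to index $j_1$. By (i) and \eqref{eq:anchor}, they do not touch $Q$ and do not rest on $v$. Then send the token that touches $Z_1$, if there is one, to $w^*$. No unstored token touches $Z_1$ any more.

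Apply Lemma~\ref{lem:absorb} to the unstored tokens of $T\cap F_0$ and the indices $1,\dots,i_2$, with $Z=Z_1$, $t=j_1$, and $Z'=Z^*$. By (ii) and \eqref{eq:anchor}, none of these tokens rests on $v$ at these indices. The tokens that remain unstored are now at their positions in $A_1$ and do not touch $Z^*$. Since $w_0\in Z^*$, by \eqref{eq:anchor} we may apply Lemma~\ref{lem:absorb} again, this time to all indices $1,\dots,n$, with $Z=Z^*$, $t=1$, and $Z'=F_0$. This stores all tokens that belong to $F_0$.
\end{proof}

We can now match the two ends of the stretch. This is where the two levels $Y_1$ and $Y_2$ are needed.

\begin{lemma}\label{lem:key}
The set $W^-$ is sufficient.
\end{lemma}

\begin{proof}
It suffices to show that both ends of a stretch satisfying \eqref{eq:anchor} reach a common pair $(U,M)$. If both have portals on $Y_2$, choose $Q\subseteq Y_2$ suitable for both, and apply Lemma~\ref{lem:portal} at each end with the same target $M\subseteq Q$.

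Otherwise we may assume by symmetry that $A_0$ has no portal on $Y_2$. By Lemma~\ref{lem:noportal}, we have $|F_0\cap Y_1|\ge q$, and $A_0$ reaches $(F_0,M)$ for every target $M$. If $A_{n+1}$ has no portal on $Y_1$, then it also reaches all these pairs, by the same lemma. If it has a portal on $Y_1$, choose a suitable set $Q\subseteq F_0\cap Y_1$. In Lemma~\ref{lem:portal} we then have $U=F_0$, so $A_{n+1}$ reaches $(F_0,M)$ for any target $M\subseteq Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rest}]
Start with $W=V$. As long as $W\setminus(I\cup J)$ exceeds a suitable polynomial in $k$, Lemma~\ref{lem:sunflower} finds in it a sunflower of size $p_0(k)+r$ with a core $S$ of size less than $r$. Add $S$ to $W$. Then delete $r$ vertices of the sunflower from $W$, one after another, using Lemma~\ref{lem:key}. The set $W$ remains sufficient and becomes smaller, so the process stops after at most $|V|$ iterations.
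\end{proof}

\paragraph{Recording the moves.}
Let $W$ be the set computed by Theorem~\ref{thm:rest}. The \emph{footprint} of $L\subseteq V$ is $\varphi(L)=N[L]\cap W$. A subset of $W$ touches $L$ exactly if it meets $\varphi(L)$. For $\Lambda\subseteq W$, let $G_\Lambda$ be the subgraph induced by the vertices $x$ with $\varphi(\{x\})\subseteq\Lambda$. A \emph{piece} is either
\begin{itemize}
\item a singleton $\{x\}$ with $x\in W$ or $|\varphi(\{x\})|\ge r$, or
\item a component $L$ of some $G_\Lambda$ with $\varphi(L)=\Lambda$ and $r\le|\Lambda|\le2r-2$.
\end{itemize}
A \emph{link} is a triple $(L,L',\Lambda)$, where $L$ and $L'$ are pieces and $\Lambda\subseteq W$ has fewer than $r$ vertices, such that $L$ touches $L'$ or some component of $G_\Lambda$ touches both. The \emph{table} gives each piece a number, records its footprint, and lists all links.

\begin{lemma}\label{lem:table}
The table has size $|W|^{O(1)}$ and can be computed in polynomial time. Let $u,u'\in W$ and $T\subseteq W$. Then $G$ has a $u$-$u'$ path that $T$ does not touch if and only if there is a sequence of pieces from $\{u\}$ to $\{u'\}$, with consecutive pieces joined by links, such that $T$ avoids the footprints of the pieces and the sets $\Lambda$ of the links.
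\end{lemma}

\begin{proof}
By Lemma~\ref{lem:common}, each $r$-subset of $W$ lies in the footprints of fewer than $d$ singletons, and each $G_\Lambda$ contributes fewer than $d$ pieces of the second kind. So there are $|W|^{O(1)}$ pieces and links, and we find them by enumerating the sets $\Lambda$.

Given a sequence as in the statement, its pieces and the components that witness its links form a connected set that $T$ does not touch. Conversely, let $P$ be a $u$-$u'$ path that $T$ does not touch. Its vertices that are pieces of the first kind divide it into subpaths, in which each vertex has a footprint of size less than $r$. Cut each subpath, from left to right, into shortest segments whose footprint has at least $r$ vertices. This may leave a remainder with a smaller footprint. The footprint $\Lambda$ of a segment has at most $2r-2$ vertices, and the component of $G_\Lambda$ containing the segment is a piece with footprint $\Lambda$. Two consecutive pieces either touch or are linked through a remainder. All the footprints used lie in $\varphi(P)$, which avoids $T$.
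\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:minor}]
Compute $W$ and the table. As $W$ is sufficient, $I$ and $J$ are TS-equivalent if and only if a $W$-sequence joins them. By Lemma~\ref{lem:table}, the table tells us in polynomial time whether two subsets of $W$ differ by a move. So we have reduced the instance to an instance of size $k^{O(1)}$ of a problem that is solvable in nondeterministic polynomial space, and hence lies in \PSPACE. Applying the polynomial-time reduction from this problem to \TS on planar subcubic graphs of bounded bandwidth gives the kernel.

Every proper minor-closed class excludes some $K_r$ as a topological minor. For the running time in the corollary, search the graph whose vertices are the $2^{O(k\log k)}$ subsets of $W$ of size $k$ and whose edges are the moves.
\end{proof}

\section{A lower bound for \TS on graphs of bounded expansion}

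We now prove Theorem~\ref{thm:lower}. A \emph{depth-$\rho$ minor} of $G$ is a minor whose branch sets induce subgraphs of radius at most $\rho$. A class has \emph{bounded expansion} if the ratio of edges to vertices in the depth-$\rho$ minors of its members is bounded by a function of $\rho$. In our class this function will be linear. The idea is that a single move along a long path can check a whole formula against an assignment held by few tokens.

Let $\Phi$ be a CNF formula with variables $z_1,\dots,z_n$ and $m\ge1$ nonempty clauses. We build a graph $G_\Phi$ as follows.
\begin{itemize}
\item For each variable $z_i$ there is a \emph{gadget} consisting of two triangles $\{t_i^a,f_i^a,e_i^a\}$, $a\in\{1,2\}$, and the edges $t_i^1f_i^2$ and $f_i^1t_i^2$.
\item The \emph{track} has vertices $c_0,\dots,c_m$ and, for each literal of the $j$th clause, a path from $c_{j-1}$ to $c_j$ with $2n+1$ inner vertices. The middle vertex of this path is adjacent to $f_i^1$ and $f_i^2$ if the literal is $z_i$, and to $t_i^1$ and $t_i^2$ if it is $\neg z_i$.
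\item The set $\Omega$ consists of the track and two more vertices $g$ and $p$. The vertex $g$ is adjacent to all of $\Omega\setminus\{g,c_0\}$.
\item The \emph{lock} is a triangle $\{\alpha,\beta,\gamma\}$. Outside the lock, $\alpha$ is adjacent to $\Omega\setminus\{g,c_0\}$, $\beta$ to all vertices $e_i^a$, and $\gamma$ to $\Omega\setminus\{p,c_m\}$.
\end{itemize}
Let $R$ be the set of all vertices $t_i^a$, and put $I=R\cup\{g,c_0,\alpha\}$ and $J=R\cup\{p,c_m,\gamma\}$. These are independent sets of size $k=2n+3$.

\begin{lemma}\label{lem:sat}
The sets $I$ and $J$ are TS-equivalent in $G_\Phi$ if and only if $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
Take a satisfying assignment. For each false variable $z_i$, slide the two tokens of its gadget to $e_i^1,e_i^2$ and then to $f_i^1,f_i^2$. Slide $\alpha$ to $\beta$ and then $g$ to $p$. The token on $c_0$ can now walk to $c_m$ along the paths of true literals. Finally, slide $\beta$ to $\gamma$ and reset the gadgets. This leads to $J$.

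Conversely, take a sequence of slides from $I$ to $J$, and let $\tau$ be the first time at which $p$ and $c_m$ are both occupied. We claim that, up to time $\tau$, each of the $2n+1$ triangles named above holds one token and $\Omega$ holds two. No token can enter a triangle that holds another token. So the first violation would be a slide from a triangle into $\Omega$. Consider the position of the lock token just before this slide.
\begin{itemize}
\item If it is on $\gamma$, then the two tokens in $\Omega$ are on $p$ and $c_m$. This does not occur before time $\tau$.
\item If it is on $\alpha$, then the two tokens in $\Omega$ are on $g$ and $c_0$. They touch all of $\Omega$, so no token can enter.
\item If it is on $\beta$, then it has no neighbor in $\Omega$, and the $i$th gadget holds either $\{t_i^1,t_i^2\}$ or $\{f_i^1,f_i^2\}$. Every neighbor of one of these two tokens is also adjacent to the other one or to $\beta$, so neither can slide.
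\end{itemize}
This proves the claim.

Let $\sigma<\tau$ be the last time before $\tau$ at which $c_0$ is occupied. After $\sigma$ and up to $\tau$, both tokens of $\Omega$ lie in $\Omega-c_0$, so neither is on $g$. The only neighbor of $p$ in $\Omega$ is $g$, and the slide that follows time $\sigma$ starts at $c_0$. Hence $p$ is occupied throughout the interval $[\sigma,\tau]$, and during this interval the other token of $\Omega$ walks from $c_0$ to $c_m$ along the track. As $p$ is adjacent to $\alpha$, the lock token stays on $\beta$. The gadgets therefore hold a fixed assignment, in which $z_i$ is true if $t_i^1$ is occupied. For each clause the walking token crosses the middle vertex of the path of some literal, and that literal is true.
\end{proof}

\begin{lemma}\label{lem:expansion}
Every depth-$\rho$ minor $H$ of $G_\Phi$ has at most $(24\rho+9)|V(H)|$ edges.
\end{lemma}

\begin{proof}
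Deleting the gadgets, the lock, and $g$ leaves a graph of treewidth at most two. So $G_\Phi$ and its minors have treewidth at most $6n+6$. If $n<4\rho$, this gives $|E(H)|\le24\rho|V(H)|$.

Suppose that $n\ge4\rho$, and delete from $H$ the at most four branch sets that contain $g$, $\alpha$, $\beta$, or $\gamma$. Call the gadgets and the vertices $c_j$ \emph{nodes}. In $G_\Phi-\{g,\alpha,\beta,\gamma\}$, different nodes are at distance at least $n+2>4\rho+1$. Hence a branch set meets at most one node, and branch sets that meet different nodes are not adjacent. The branch sets that meet nodes thus induce a subgraph of maximum degree at most five. Any other branch set is $\{p\}$ or a subpath of the interior of the path of a literal, and has at most four neighbors. So what remains of $H$ is $5$-degenerate, and $|E(H)|\le9|V(H)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
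By Lemma~\ref{lem:expansion}, the graphs $G_\Phi$ form a class of bounded expansion. The instance $(G_\Phi,I,J)$ is constructed in polynomial time and has $k=2n+3$. By Lemma~\ref{lem:sat}, a polynomial kernel on this class would map $\Phi$ to an equivalent instance of size $n^{O(1)}$. By~\cite{FS}, this implies $\collapse$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHMS}
H.~Abbas, H.~Hamieh, A.~E. Mouawad, and A.~Slim.
Independent set reconfiguration is hard at treewidth four.
arXiv:2611.20205, 2026.

\bibitem{girth}
V.~Bartier, N.~Bousquet, C.~Dallard, K.~Lomer, and A.~E. Mouawad.
On girth and the parameterized complexity of token sliding and token jumping.
\emph{Algorithmica}, 83, 2021.

\bibitem{girth5}
V.~Bartier, N.~Bousquet, J.~Hanna, A.~E. Mouawad, and S.~Siebertz.
Token sliding on graphs of girth five.
\emph{Algorithmica}, 86, 2024.

\bibitem{galactic}
V.~Bartier, N.~Bousquet, and A.~E. Mouawad.
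Galactic token sliding.
\emph{J. Comput. Syst. Sci.}, 136, 2023.

\bibitem{BC}
N.~Bousquet and D.~W. Cranston.
A linear kernel for independent set reconfiguration in planar graphs.
In \emph{STACS}, 2026. arXiv:2506.03319.

\bibitem{tape}
N.~Bousquet, Q.~Deschamps, A.~Mary, A.~E. Mouawad, and T.~Pierron.
The tape reconfiguration problem and its consequences for dominating set reconfiguration.
In \emph{ESA}, 2025.

\bibitem{BMP}
N.~Bousquet, A.~Mary, and A.~Parreau.
Token jumping in minor-closed classes.
In \emph{FCT}, 2017.

\bibitem{survey}
N.~Bousquet, A.~E. Mouawad, N.~Nishimura, and S.~Siebertz.
A survey on the parameterized complexity of the independent set and (connected) dominating set reconfiguration problems.
arXiv:2204.10526, 2022.

\bibitem{CDP}
G.~C\u{a}linescu, A.~Dumitrescu, and J.~Pach.
Reconfigurations in graphs and grids.
\emph{SIAM J. Discrete Math.}, 22, 2008.

\bibitem{CMP}
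D.~W. Cranston, M.~M\"uhlenthaler, and B.~Peyrille.
A simple quadratic kernel for Token Jumping on surfaces.
arXiv:2408.04743, 2024.

\bibitem{Drange}
P.~G. Drange et al.
Kernelization and sparseness: the case of Dominating Set.
In \emph{STACS}, 2016. arXiv:1411.4575.

\bibitem{FLST}
F.~V. Fomin, D.~Lokshtanov, S.~Saurabh, and D.~M. Thilikos.
Kernels for (connected) dominating set on graphs with excluded topological minors.
\emph{ACM Trans. Algorithms}, 14, 2018.

\bibitem{FS}
L.~Fortnow and R.~Santhanam.
Infeasibility of instance compression and succinct PCPs for NP.
\emph{J. Comput. Syst. Sci.}, 77, 2011.

\bibitem{HD}
R.~A. Hearn and E.~D. Demaine.
PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation.
\emph{Theoret. Comput. Sci.}, 343, 2005.

\bibitem{IKO}
T.~Ito, M.~Kami\'nski, and H.~Ono.
Fixed-parameter tractability of token jumping on planar graphs.
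In \emph{ISAAC}, 2014.

\bibitem{KRS}
S.~Kreutzer, R.~Rabinovich, and S.~Siebertz.
Polynomial kernels and wideness properties of nowhere dense graph classes.
In \emph{SODA}, 2017.

\bibitem{LMPRS}
D.~Lokshtanov, A.~E. Mouawad, F.~Panolan, M.~S. Ramanujan, and S.~Saurabh.
Reconfiguration on sparse graphs.
\emph{J. Comput. Syst. Sci.}, 95, 2018.

\bibitem{Mader}
W.~Mader.
Homomorphieeigenschaften und mittlere Kantendichte von Graphen.
\emph{Math. Ann.}, 174, 1967.

\bibitem{Zanden}
T.~C. van der Zanden.
Parameterized complexity of graph constraint logic.
In \emph{IPEC}, 2015. arXiv:1509.02683.

\end{thebibliography}

\end{document}
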